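\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}
\def\s{\sigma}
\def\t{\tau}
\def\th{\theta}
\def\l{\lambda}
\def\L{\Lambda}
\def\Om{\Omega}
\def\FF{\mathbb F}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\kk{\mathbf k}
\def\co{\mathcal O}
\def\cc{\mathcal C}
\def\cg{\mathcal G}
\def\cu{\mathcal U}
\def\cx{\mathcal X}
\def\fn{\mathfrak n}
\def\subset{\subseteq}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Admissible mod $p$ representations]{Quotients and restrictions of admissible mod $p$ representations}
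\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a local field of characteristic $2$. We construct an admissible mod $2$ representation of $SL_2(F)$ of length two whose irreducible quotient is not admissible. We also construct an irreducible admissible representation of $PGL_2(F)$ whose restriction to $SL_2(F)$ is neither admissible nor of finite length. This gives negative answers to two questions of Abe, Henniart, Herzig and Vign\'eras.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $\mathbf G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$, and let $\kk$ be an algebraically closed field of characteristic $p$. A smooth $\kk$-representation of $\mathbf G(F)$ is admissible if its invariants under every open subgroup are finite dimensional. Admissibility is the standing hypothesis in most of the mod $p$ theory, for instance in the classification theorem of \cite{AHHV}.

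If $F$ has characteristic $0$, quotients of admissible representations are admissible, because the Iwasawa algebras of compact open subgroups are noetherian. This is a basic tool. For example, Herzig, Kozio{\l} and Vign\'eras \cite{HKV} use it to obtain admissible supersingular representations as quotients. If $F$ has characteristic $p$, these Iwasawa algebras are not noetherian.

\subsection{} For $F$ of characteristic $p$, Abe, Henniart, Herzig and Vign\'eras \cite{Q} point out that $F^\times$ has an admissible representation with a non-admissible quotient. Their example has infinite length, and all its irreducible subquotients are characters. They ask the following about an admissible representation $V$ of $\mathbf G(F)$ \emph{of finite length}.

\begin{itemize}
\item \cite[Question 4]{Q}. Are all quotients of $V$ admissible?
\item \cite[Question 6]{Q}. Let $\mathbf G' \to \mathbf G$ be a central isogeny. As a representation of $\mathbf G'(F)$, does $V$ have finite length and admissible subquotients?
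\end{itemize}
For the second question, they single out $SL_2 \to PGL_2$ with $p=2$ as the first case to consider.

The closest earlier results that we know of are those of Le \cite{Le} and Ghate, Le and Sheth \cite{GLS}. In \cite{GLS}, irreducible non-admissible representations of $GL_n(F)$ are constructed when $p>3$ and the residue field is larger than $\FF_p$. This does not decide Question 4, which asks whether such a representation can be a composition factor of an admissible one of finite length. In characteristic $0$ it never is.

\subsection{} We show that both questions have a negative answer. From now on, $F$ is an arbitrary local field of characteristic $2$ and $\kk$ is an arbitrary algebraically closed field of characteristic $2$.

\begin{thm}\label{main}
There is an exact sequence $$0 \to S \to V \to Q \to 0$$ of smooth $\kk$-representations of $SL_2(F)$ in which $S$ and $Q$ are irreducible, $V$ is admissible and $Q$ is not admissible.
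\end{thm}

In particular, a quotient of an admissible representation need not be a union of admissible subrepresentations. The field $F=\FF_2((t))$ is allowed, so we also get an irreducible non-admissible representation in a case where the residue field is prime.

\begin{thm}\label{res}
There is an irreducible admissible $\kk$-representation of $PGL_2(F)$ whose restriction to $SL_2(F)$ is not admissible and has uncountably many pairwise non-isomorphic irreducible quotients.
\end{thm}

Our examples use characteristic $2$ in an essential way. We do not know the answers if the two questions are restricted to odd $p$.

\subsection{} Both theorems rest on one explicit representation. In characteristic $2$, a symplectic group has a spin representation \cite{St}. We apply this construction to $F^2$, viewed as an infinite dimensional symplectic space over $\FF_2$, and restrict to $SL_2(F)$. Let $I$ be the pro-$2$ Iwahori subgroup of $SL_2(F)$.

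\begin{thm}\label{spin}
The spin representation $S$ of $SL_2(F)$ is irreducible and admissible, and $S^I$ is a supersingular character of the affine $0$-Hecke algebra. There is an admissible representation $V_0 \supseteq S$ with $V_0/S \cong S^{\oplus \NN}$.
\end{thm}

Like the Weil representation, $S$ depends on an additive character of $F$ up to multiplication by squares. Theorem \ref{res} comes from the fact that $F^\times/(F^\times)^2$ is infinite.

\subsection{} To prove Theorem \ref{main}, we embed $V_0$ in an admissible representation $\Om$ that is injective over the two standard maximal compact subgroups. Here we follow the method of Pa\v sk\=unas \cite{Pa}, see also \cite{BP} and \cite{HKV}. We then vary the gluing of the two actions along the Iwahori subgroup. This keeps $\Om$ admissible and $\Om/S$ non-admissible. The problem is to make $\Om/S$ irreducible.

For this we use a nilpotence property of Hecke operators. In a similar spirit, He and Nie \cite{HN} study an element $T_w$ of an affine $0$-Hecke algebra through its high powers, and recognize supersingular modules by the vanishing that occurs for non-rigid $w$. Their character criterion is not available for $(\Om/S)^I$, which is infinite dimensional. However, the vanishing of high powers of $T_{s_0} T_{s_1}$ can be lifted from $\Om^I$ to all of $\Om$ (Proposition \ref{power}), and then it passes to every subquotient. A nilpotence statement of this kind was first proved by Hu \cite{Hu}, who used it to show that supersingular representations of $GL_2$ over a local function field are not finitely presented.

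This vanishing gives infinitely many relations in every nonzero cyclic subrepresentation of $\Om/S$. A small change of the gluing turns such a relation into a new vector of the subrepresentation. For a copy of $S$ the relations are explicit, and the new vector can be prescribed arbitrarily (Proposition \ref{hit}). Each such step uses up one copy of $S$, and Theorem \ref{spin} supplies infinitely many. A Baire category argument finishes the proof.

\subsection{} Here is the plan of the paper.

Section 1 fixes notation and proves the statement on high powers. Section 2 constructs the spin representation. Section 3 studies its extensions and twists, and proves Theorems \ref{spin} and \ref{res}. Section 4 introduces $\Om$ and its deformations. Section 5 proves Theorem \ref{main}.

\section{Preliminary}

\subsection{}\label{field} Write $F=\FF_q((t))$ with $q=2^f$, and $\co=\FF_q[[t]]$. Fix a basis $c_1, \dots, c_f$ of $\FF_q$ over $\FF_2$. For $b=\sum b_i t^i \in F$, let $b'$ be its derivative and set $$\psi(b)=\tr_{\FF_q/\FF_2}(b_{-1}), \qquad \kappa(b)=\sum_i b_{2i+1}^{1/2}\, t^i.$$ The map $\kappa$ is additive, its kernel is the set of squares, and $$\psi(b y^2)=\psi(\kappa(b) y), \qquad \kappa(a^2 b)=a \kappa(b), \qquad \kappa(b)^2=b'.$$ By an \emph{odd term} we mean an element $c t^j$ with $c \in \FF_q^\times$ and $j>0$ odd.

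\subsection{} Let $G=SL_2(F)$, acting on $F^2=F e_1 \oplus F e_2$. For $k \in \ZZ$, set $$\L_{2k}=t^{-k} \co \oplus t^{-k} \co, \qquad \L_{2k-1}=t^{-k} \co \oplus t^{1-k} \co.$$ Let $K_j \subset G$ be the stabilizer of $\L_j$. It depends only on the parity of $j$. Let $B=K_0 \cap K_1$. Then $B=I \rtimes H$, where $I$ is a pro-$2$ group and $H=\{\diag(c, c^{-1}); c \in \FF_q^\times\}$ has odd order. By \cite[II.1.4]{Se}, $G$ is the amalgam $K_0 *_B K_1$. Conjugation by $\Pi=\left(\begin{smallmatrix} 0 & 1 \\ t & 0 \end{smallmatrix}\right)$ exchanges $K_0$ and $K_1$. Set
$$u(b)=\begin{pmatrix} 1 & b \\ 0 & 1 \end{pmatrix}, \quad s_0=\begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix} \in K_0, \quad s_1=\begin{pmatrix} 0 & t^{-1} \\ t & 0 \end{pmatrix} \in K_1,$$
$\bar u(b)=s_0 u(b) s_0$ and $z=s_0 s_1=\diag(t, t^{-1})$.

Let $N=u(F)$, $N_n=u(t^n \co)$ and $\bar N_n=\bar u(t^n \co)$. For $n \ge 0$, let $K(n)$ be the kernel of reduction modulo $t^n$ on $K_0$. For $n \ge 1$, let $H_n$ be its diagonal subgroup. Then $K(n)=N_n H_n \bar N_n$ and $I=N_0 H_1 \bar N_1$. In $\kk[G]$ we set $$\phi_j=\sum_{c \in \FF_q} u(c t^j)=\prod_{i=1}^f \bigl(u(c_i t^j)-1 \bigr).$$ We have $z N_n z^{-1}=N_{n+2}$ and $z \phi_j=\phi_{j+2} z$.

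\subsection{}\label{basic} All representations are smooth and over $\kk$. A nonzero representation of a pro-$2$ group has a nonzero fixed vector. We use the following standard consequences. A representation $V$ of $G$ is admissible if and only if $\dim V^I<\infty$. An $I$-map is injective if it is injective on $I$-invariants. A nonzero admissible representation has an irreducible subrepresentation.

The irreducible representations of $K_i$ factor through $SL_2(\FF_q)$. They are indexed by the subsets $J \subset \{0, \dots, f-1\}$, where $J$ gives the tensor product of the $j$-th Frobenius twists of $\kk^2$ for $j \in J$ \cite{St}. Its weights are $\sum_{j \in J} \pm 2^j$. Such a sum is divisible by $q-1$ only if $J$ is empty or is the whole set. Therefore

(a) \emph{An irreducible representation of $K_i$ with a nonzero $H$-fixed vector is the trivial or the Steinberg representation.}

The direct sum of these two is $\Ind_B^{K_i} 1$. If $\chi \neq 1$ is a character of $H$, then $\Ind_B^{K_i} \chi$ is reducible, and the standard intertwining operator between $\Ind_B^{K_i} \chi^{-1}$ and $\Ind_B^{K_i} \chi$ has irreducible image \cite{CL}.

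\subsection{}\label{hecke} Define $$\t_0=\sum_{c \in \FF_q} u(c) s_0, \qquad \t_1=\sum_{c \in \FF_q} \bar u(c t) s_1, \qquad \Phi=\t_0 \t_1=\phi_0 \phi_1 z.$$ The terms of $\t_i$ represent the cosets in $K_i/B$ other than $B$. We have $h \t_i=\t_i h^{-1}$ for $h \in H$. Indices of $\t$ are read modulo $2$.

On $V^I$, the element $\t_i$ acts as the Hecke operator $T_{s_i}$. On $V^B$, it is an idempotent with kernel $V^{K_i}$. So $V^B$ is a module over the affine $0$-Hecke algebra of type $\tilde A_1$. The two supersingular characters of this algebra are $(\t_0, \t_1) \mapsto (0, 1)$ and $(1, 0)$, see \cite[Section 5]{HN}.

\begin{prop}\label{power}
Let $V$ be a representation of $G$ with $\Phi V^I=0$. Then for any $x \in V$, we have $\Phi^m x=0$ for $m \gg 0$.
\end{prop}

\begin{proof}
We have $\Phi^m=\sum_{n \in C_m} n z^m$, where $C_m=u(\FF_q+\FF_q t+\cdots+\FF_q t^{2m-1})$. Since $F$ has positive characteristic, $C_m$ is a group and $N_0=C_m \times N_{2m}$.

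Suppose first that $x$ is fixed by $N_0 H_1$. For $m \gg 0$, $z^m x$ is fixed by the subgroup $N_{2m} H_1 \bar N_1$ of $I$, whose cosets are represented by $C_m$. So $\Phi^m x \in V^I$ and $\Phi^{m+1} x=0$.

Suppose next that $x \in V^{N_0}$. The operator $\Phi$ preserves $V^{N_0}$ and commutes with $H_1$ there. We use induction on the least power of the augmentation ideal of $\kk[H_1]$ that kills $x$. For $m \gg 0$, $\Phi^m$ kills the finitely many vectors $(h-1) x$ with $h \in H_1$. Then $\Phi^m x$ is fixed by $N_0 H_1$, and the first case applies.

In general we use the same induction for $\kk[N_0]$. For $m \gg 0$ and all $n \in N_0$, we get $(z^m n z^{-m}-1) \Phi^m x=\Phi^m (n-1) x=0$. So $\Phi^m x$ is fixed by $N_{2m}$. It is also fixed by $C_m$, and the second case applies.
\end{proof}

\section{The spin representation}

\subsection{}\label{def} Equip $F^2$ with the alternating $\FF_2$-bilinear form $\<x, y\>=\psi(\det(x, y))$. The orthogonal of $\L_j$ is $t^j \L_j$. Let $\cc$ be the $\FF_2$-algebra with generators $\g(x)$, $x \in F^2$, and relations $$\g(x)^2=0, \qquad \g(x+y)=\g(x)+\g(y)+\<x, y\>.$$ Then $\g(x) \g(y)+\g(y) \g(x)=\<x, y\>$, and $\g$ is additive on isotropic subgroups. The group $G$ acts on $\cc$ by $g(\g(x))=\g(g x)$.

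We have $F^2=\L_0 \oplus \L^-$, where $\L^-=(t^{-1} \FF_q[t^{-1}])^2$, and both summands are isotropic. Restricting $\g$ to them identifies $\cc$ with the Clifford algebra of the quadratic form $x+y \mapsto \<x, y\>$, where $x \in \L_0$ and $y \in \L^-$. Hence $$\mathbb S=\cc/\cc \g(\L_0)$$ is the exterior algebra of $\L^-$ over $\FF_2$. Here $\g(\L^-)$ acts by multiplication and $\g(\L_0)$ acts by contraction. It is a simple $\cc$-module with endomorphism ring $\FF_2$. Let $v$ be the class of $1$.

For $j \ge 0$, let $\mathbb S_j$ be the exterior algebra of $\L^- \cap \L_j$. It has dimension $q^j$, and it is the common kernel of $\g(t^j \L_j)$. It is the simple module of the split Clifford algebra of $\L_j/t^j \L_j$, so any Lagrangian of that space kills exactly one line in it.

Let $g \in G$. Taking $j \gg 0$, we see that $\g(g \L_0)$ kills a unique nonzero vector $v_g \in \mathbb S$. The map $c v \mapsto g(c) v_g$ is then the unique linear automorphism $g$ of $\mathbb S$ with $$g \g(x) g^{-1}=\g(g x) \quad \text{ for all } x \in F^2.$$ By uniqueness, this is an action of $G$. Set $S=\kk \otimes \mathbb S$ and $S_j=\kk \otimes \mathbb S_j$. By Schur's lemma over $\FF_2$,

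(a) \emph{$K_j$ preserves $S_j$. An element of $K_j$ that acts trivially on $\L_j/t^j \L_j$ acts trivially on $S_j$.}

In particular, $S$ is smooth. We call it the \emph{spin representation}.

\subsection{}\label{mono} Write $\a(x)=\g(x e_1)$ and $\b(y)=\g(y e_2)$. Conjugation by $s_0$ exchanges $\a$ and $\b$, and $z \a(x) z^{-1}=\a(t x)$. The group $N$ commutes with $\a(F)$, and \[\tag{a} u(b) \b(y) u(b)^{-1}=\b(y)+\a(b y)+\psi(\kappa(b) y).\]

The \emph{generators of depth} $n \ge 1$ are the elements $\a(c_i t^{-n})$ and $\b(c_i t^{-n})$. A \emph{monomial} is a product of distinct generators applied to $v$. The monomials form a basis of $S$. For $m \ge 0$, the vector $v_m=z^m v$ is the monomial formed by all $\b$-generators of depth $\le m$, because this monomial is killed by $\g(z^m \L_0)$.

We grade $S$ by giving degree $2n-1$ to the generators of depth $n$. Then $\a(c t^{-n})$ and $\b(c t^{-n})$ are homogeneous operators of degree $2n-1$ for all $n \in \ZZ$ and $c \in \FF_q$. The \emph{top component} of a nonzero vector is its nonzero homogeneous component of largest degree. Finally, let $S^{(d)}$ be the span of the monomials with at most $d$ factors of type $\b$.

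\begin{lem}\label{lead}
(1) For $b \in \co$, we have $(u(b)-1) S^{(d)} \subset S^{(d-1)}$.

(2) Let $b=c t^j$ with $c \in \FF_q$ and $j \ge 1$, and let $\s \in S$ be homogeneous of degree $e$. Then $(u(b)-1) \s=\a(\kappa(b)) \s$ modulo terms of degree $\le e-2j$. The vector $\a(\kappa(b)) \s$ has degree $e-j$, and it is zero if $j$ is even.
\end{lem}

\begin{proof}
The element $u(b)$ fixes $v$. Apply \S\ref{mono} (a) to each factor $\b(y)$ of a monomial and expand. In each new term, at least one $\b(y)$ is replaced by $\a(b y)$ or by a scalar. This gives (1).

In (2), a replacement of the first kind lowers the degree by $2j$, and a nonzero replacement of the second kind lowers it by $j$. The terms with a single replacement, of the second kind, add up to the contraction $\a(\kappa(b)) \s$.
\end{proof}

The same holds for $\bar u(b)$ with $\a$ and $\b$ exchanged. Note that the contraction which deletes a given $\b$-generator of depth $n$ is $\a(\kappa(b))$ for an odd term $b$ of valuation $2n-1$.

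\begin{prop}\label{inv}
(1) For $m \in \ZZ$, $S^{N_{2m}}=S^{N_{2m+1}}$ is the common kernel of $\a(t^m \co)$, and $S^{\bar N_{2m}}=S^{\bar N_{2m+1}}$ is the common kernel of $\b(t^m \co)$.

(2) For $k \ge 0$, $S^{K(2k)}=S^{K(2k+1)}=S_{2k}$.

(3) No nonzero vector is fixed by both $N_{-1}$ and $\bar N_1$.

(4) $S^I=S^{K_0}=\kk v$, $\t_0 v=0$ and $\t_1 v=v$.
\end{prop}

\begin{proof}
(1) Conjugating by $z^m$ and $s_0$, we only need to treat $N_0$ and $N_1$. The common kernel of $\a(\co)$ is $S^{(0)}$, which is fixed by $N_0$. Conversely, let $\s \in S^{N_1}$. By Lemma \ref{lead} (2), its top component is killed by $\a(\kappa(b))$ for all odd terms $b$, and so lies in $S^{(0)}$. We subtract it and use induction on the degree.

(2) follows from (1) and \S\ref{def} (a).

(3) Such a vector is killed by $\a(t^{-1} \co)$ and $\b(\co)$, and $1$ is a commutator of two of these operators.

(4) The first assertion is (2) for $k=0$. It gives $\t_0 v=q v=0$. The vector $v+\t_1 v$ is fixed by $K_1$, so it is zero by (3).
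\end{proof}

\subsection{} Let $\fn$ be the augmentation ideal of $\kk[N_1]$. By Lemma \ref{lead} (2), the top component of $\phi_1 v_1$ is $\prod_i \a(c_i^{1/2}) v_1=v$. Since $v$ has the lowest degree, $$\phi_1 v_1=v.$$ Applying $z^m$, we get $v_m=\phi_{2m+1} v_{m+1} \in \fn^f v_{m+1}$.

\begin{lem}\label{gen}
Let $\s \in S^{(d)}$. Then $\s \in \fn^{m f-d} v_m$ for $m \gg 0$.
\end{lem}

\begin{proof}
The spaces $\fn^{m f-d} v_m$, for $m f \ge d$, increase with $m$. Let $M^{(d)}$ be their union. Then $\fn M^{(d+1)} \subset M^{(d)} \subset M^{(d+1)}$, and $M^{(d)} \subset S^{(d)}$ by Lemma \ref{lead} (1). By induction on the degree, it is enough to prove that every monomial with exactly $d$ factors of type $\b$ is the top component of an element of $M^{(d)}$. We use induction on the number of factors of type $\a$.

If there are none, the monomial is obtained from some $v_m$ by deleting $m f-d$ generators. By Lemma \ref{lead} (2), each deletion is achieved on top components by $u(b)-1$ for an odd term $b$.

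Otherwise write the monomial as $\a(x) \s$, where $\a(x)$ is a generator. Let $b=t^{2i}$ with $i \gg 0$. Then $u(b)$ fixes $\s$, and $\b(x/b) \s$ is a monomial. By induction, it is the top component of some $\xi \in M^{(d+1)}$. By \S\ref{mono} (a), $(u(b)-1) \b(x/b) \s=\a(x) \s$. Here the degree drops by exactly $4i$, while $u(b)-1$ lowers all degrees by at least $4i$. So $\a(x) \s$ is the top component of $(u(b)-1) \xi \in M^{(d)}$.
\end{proof}

\begin{cor}\label{irr}
The representation $S$ is irreducible and admissible, and its endomorphisms are scalars.
\end{cor}

\begin{proof}
We have $S^I=\kk v$, and $v$ generates $S$ by Lemma \ref{gen}.
\end{proof}

The next lemma says that $S^{N_0}$ is as large as possible from the point of view of $K_0$.

\begin{lem}\label{rich}
Let $\Om$ be an injective representation of $K_0$ and $x \in \Om^{N_0}$. Then there are $\s \in S^{(0)}$ and a $K_0$-map $\eta: S \to \Om$ with $\eta(\s)=x$.
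\end{lem}

\begin{proof}
Choose $r \ge 1$ such that $K(r)$ fixes $x$. The group $P=N_0 K(r)$ is the stabilizer in $K_0$ of $e_1 \in \L_0/t^r \L_0$. Choose a basis $\l_1, \dots, \l_d$ of $\Hom(\L_0/t^r \L_0, \FF_2)$ with $\l_i(e_1)=1$ for all $i$. Choose additive maps $\tilde \l_i: F^2/\L_0 \to \FF_2$ with $\tilde \l_i(t^{-i r} y)=\l_i(y)$ for $y \in \L_0$. Set $$\s=\a(t^{-r}) \a(t^{-2r}) \cdots \a(t^{-d r}) v.$$

The filtration of $S$ by the number of factors of a monomial is $K_0$-stable, and its $d$-th graded piece is $\kk \otimes \bigwedge^d (F^2/\L_0)$. Thus $\tilde \l_1 \wedge \cdots \wedge \tilde \l_d$ gives a linear form $\l$ on $\kk[K_0] \s$ with $$\l(g \s)=\det \bigl(\tilde \l_i(t^{-j r} g e_1) \bigr)_{i, j}=\prod_i \l_i(g e_1), \qquad g \in K_0.$$ The second equality holds because the entries with $j<i$ vanish. So $g \mapsto \l(g \s)$ is the characteristic function of $P$.

Suppose that $\sum_{g \in K_0} a_g\, g \s=0$. Applying $\l \circ h^{-1}$, we get $\sum_{g \in h P} a_g=0$ for all $h \in K_0$. Hence $\sum a_g\, g x=0$. So $\s \mapsto x$ defines a $K_0$-map $\kk[K_0] \s \to \Om$, which extends to $S$ by injectivity.
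\end{proof}

\section{Extensions and twists}

\subsection{}\label{V0} We first prove Theorem \ref{spin}. By Proposition \ref{inv} (4) and Corollary \ref{irr}, it remains to construct $V_0$.

Let $G$ act on $\mathfrak g=M_2(F) \oplus \FF_2$ by the usual formula for the adjoint action on an affine Lie algebra: $$g \cdot (X, e)=\bigl(g X g^{-1},\ e+\psi(\tr(g^{-1} g' X)) \bigr).$$ Let $\mathfrak g_0$ be the submodule defined by $\tr X=0$. Define an additive map $$\rho: \mathfrak g_0 \to \cc, \qquad \left(\begin{pmatrix} a & b \\ c & a \end{pmatrix}, e \right) \mapsto \a(\kappa(b))+\b(\kappa(c))+e.$$

(a) \emph{The map $\rho$ is $G$-equivariant.}

This is clear for $s_0$. The element $u(x)$ fixes $c$, replaces $b$ by $b+x^2 c$, and replaces $e$ by $e+\psi(x' c)$. So it adds $\a(x \kappa(c))+\psi(x' c)$ to the value of $\rho$. On the other hand, by \S\ref{mono} (a), its action on $\cc$ adds $\a(x \kappa(c))+\psi(x \kappa(c)^2)$. These agree, since $\kappa(c)^2=c'$ and $\psi((x c)')=0$. As $s_0$ and $N$ generate $G$, this proves (a).

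For $j \ge 1$, set $X_j=(\diag(t^{-2j-1}, 0), 0) \in \mathfrak g$ and $\delta_j(g)=\rho(g \cdot X_j-X_j)$. By (a), $\delta_j(g h)=\delta_j(g)+g(\delta_j(h))$. Hence we may let $G$ act on $V_0=S \oplus \bigoplus_{j \ge 1} S \varepsilon_j$ by the given action on the first summand and by $$g(\s \varepsilon_j)=(g \s) \varepsilon_j+\delta_j(g)\, g \s.$$ This action is smooth, because $\delta_j(g)$ kills a given vector of $S$ when $g$ is close to $1$. Clearly $V_0/S \cong S^{\oplus \NN}$. It remains to show that

(b) $V_0^I=\kk v$.

An $I$-fixed vector has the form $x=\s+\sum a_j v \varepsilon_j$ with $\s \in S$ and $a_j \in \kk$. We have $$\delta_j(u(b))=\a(\kappa(t^{-2j-1} b)), \qquad \delta_j(\bar u(b))=\b(\kappa(t^{-2j-1} b)).$$ Both vanish when $b$ is an odd term. So $\s$ is fixed by $u(b)$ and $\bar u(b)$ for all odd terms $b$. By Lemma \ref{lead} (2), its top component is killed by all contractions, so $\s \in \kk v$. Now $0=(u(t^2)-1) x=\sum a_j \a(t^{-j}) v$, and hence all $a_j$ vanish. This proves (b) and Theorem \ref{spin}.

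\subsection{} In contrast, there are no extensions of the trivial representation by $S$.

\begin{prop}\label{split}
Every exact sequence $0 \to S \to E \to \kk \to 0$ of representations of $G$, where $G$ acts trivially on $\kk$, is split.
\end{prop}

\begin{proof}
Let $X \subset E$ be the inverse image of $1$. We lower the level of an element of $X$ in two steps.

(a) \emph{For $k \ge 0$, $X^{K(2k+1)}=X^{K(2k)}$.}

Translating by a power of $z$, we see that $X^{N_{2k}} \neq \emptyset$. Since $S^{N_{2k+1}}=S^{N_{2k}}$, it follows that $X^{N_{2k+1}}=X^{N_{2k}}$. So an element of $X^{K(2k+1)}$ is fixed by all $K_0$-conjugates of $N_{2k}$. Together with $K(2k+1)$, they generate $K(2k)$.

(b) \emph{For $k \ge 1$, if $X^{K(2k)} \neq \emptyset$, then $X^{K(2k-1)} \neq \emptyset$.}

The images of $N_{2k-1}$ and $\bar N_{2k-1}$ in $K(2k-1)/K(2k)$ generate a group $\Delta$ of order $q^2$. By Proposition \ref{inv}, $S^{K(2k)}=S_{2k}$ and $S_{2k}^\Delta=S_{2k-2}$. Since $\dim S_{2k}=q^2 \dim S_{2k-2}$, the $\kk[\Delta]$-module $S_{2k}$ equals its injective envelope. Hence there is $x \in X^{K(2k)}$ that is fixed by $N_{2k-1}$ and $\bar N_{2k-1}$.

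Let $h \in H_{2k-1}$ and $n \in N_{-1} \subset K_1$. The group $N_{2k-1} H_{2k} \bar N_{2k+1}$ is normal in $K_1$ and fixes $x$, so it fixes $n x-x$. By Proposition \ref{inv} (1), $n x-x \in S_{2k-1}$. By \S\ref{def} (a), $h$ fixes $n x-x$. Since $(1+t^{2k-1} \co)^2 \subset 1+t^{4k-2} \co$, we also have $h^{-1} n^{-1} h n \in N_{4k-3} \subset N_{2k-1}$. So $n h x=h n x$, and $$n(h x-x)=(h-1) n x=h x-x.$$ Thus $h x-x \in S$ is fixed by $N_{-1}$. The same argument for $s_0 x$ shows that it is fixed by $\bar N_{-1}$. By Proposition \ref{inv} (3), $h x=x$. This proves (b).

By smoothness, (a) and (b), there is $x \in X^{K_0}$. Then $x+\t_1 x$ lies in $X^{K_1}$. It differs from $x$ by an element of $S^B=S^{K_0}$, so it is fixed by $G$.
\end{proof}

\subsection{} For $a \in \co^\times$, let ${}^a S$ be the space $S$ on which $g \in G$ acts as $\diag(a, 1)\, g\, \diag(a, 1)^{-1}$.

\begin{prop}\label{twist}
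If ${}^a S \cong S$, then $a$ is a square.
\end{prop}

\begin{proof}
For a representation $V$ of $G$ and $n \ge 1$, set \begin{gather*} V[n]=\{\s \in V^{K(4n)};\ (g-1) \s \in V^{K_0} \text{ for all } g \in K(2n)\}, \\ \mathfrak b_n(V)=\{b \in t^{2n} \co;\ u(b) \text{ acts trivially on } V[n]\}. \end{gather*}

We claim that $S[n]$ is spanned by $S_{2n}$ and $\g(\L_{4n}) v$. Call this span $S'$. It is a graded subspace. For $g \in K(2n)$ and $x \in \L_{4n}$, we have $g x-x \in \L_0$, so $(g-1) \g(x) v=\<x, g x\> v$. Hence $S' \subset S[n]$.

Conversely, let $\s \in S[n] \subset S_{4n}$. Apply Lemma \ref{lead} (2) to the odd terms in $t^{2n} \co$. It shows that the contraction deleting any generator of depth $>n$ sends the top component of $\s$ into $\kk v$. So a monomial of this component that involves such a generator has no other factor. Thus the top component lies in $S'$, and the claim follows by induction on the degree.

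By the claim, $b \in t^{2n} \co$ lies in $\mathfrak b_n(S)$ if and only if $\psi(b y^2)=0$ for all $y \in t^{-2n} \co$, that is, $\kappa(b) \in t^{2n} \co$. In particular, $t^{2n} \in \mathfrak b_n(S)$. Since $\diag(a, 1)$ normalizes every $K(m)$, we have $\mathfrak b_n({}^a S)=a^{-1} \mathfrak b_n(S)$. If ${}^a S \cong S$, then $t^n \kappa(a)=\kappa(a t^{2n}) \in t^{2n} \co$ for all $n$. So $\kappa(a)=0$.
\end{proof}

\subsection{} We can now prove Theorem \ref{res}.

The group $G$ is a closed normal subgroup of $\tilde G=PGL_2(F)$, and the quotient $F^\times/(F^\times)^2$ is compact. Hence the smooth induction $\Ind_G^{\tilde G} S$ is nonzero and admissible. Let $\pi$ be an irreducible subrepresentation of it.

Evaluation at a point of $\tilde G$ is a nonzero $G$-map from $\pi$ to the corresponding conjugate of $S$. In particular, ${}^a S$ is a quotient of $\pi|_G$ for every $a \in \co^\times$. The group $\co^\times/(\co^\times)^2$ is uncountable. By Proposition \ref{twist}, we get uncountably many non-isomorphic irreducible quotients.

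Suppose that $\pi^I$ is finite dimensional. Then finitely many evaluations are jointly injective on $\pi^I$, and hence on $\pi$. So $\pi|_G$ has finite length, which is impossible.

\section{Deformations of the gluing}

\subsection{} Let ${}^\Pi S$ be the conjugate of $S$ by $\Pi$, and set $W=V_0 \oplus S \oplus {}^\Pi S$. Let $w_0$ and $w_1$ span the $I$-invariants of the second and the third summand. The vector $w_i$ is fixed by $K_i$. Under $K_{1-i}$ it generates a quotient of $\Ind_B^{K_{1-i}} 1$ without fixed vectors, that is, the Steinberg representation. By \S\ref{V0} (b), $W^I=W^B$ is a direct sum of three supersingular characters.

\begin{prop}\label{Omega}
There is an admissible representation $\Om \supseteq W$ of $G$ such that

(1) $\Om$ is injective as a representation of $K_0$ and of $K_1$, and hence of $B$;

(2) $\t_0 \t_1=0$ on $\Om^I$, and $\t_0+\t_1=1$ on $\Om^B$.
\end{prop}

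\begin{proof}
Let $\Om_i$ be the injective envelope of the direct sum of three copies of each irreducible representation of $K_i$. It is a direct summand of $C^\infty(K_i, \kk)^3$, and so is admissible. For $M$ of finite length, $\dim \Hom_{K_i}(M, \Om_i)$ is three times the length of $M$. Since $\dim W^I=3$, we may fix $K_i$-embeddings $W \subset \Om_i$.

For a character $\chi$ of $H$, let $\Om_i^\chi=\Hom_{K_i}(\Ind_B^{K_i} \chi, \Om_i)$ be the $\chi$-eigenspace in $\Om_i^I$. The representation $\Ind_B^{K_1} \chi$ is $\Pi$-conjugate to the dual of $\Ind_B^{K_0} \chi$. So $\dim \Om_0^\chi=\dim \Om_1^\chi$. We choose isomorphisms $\iota_\chi: \Om_1^\chi \to \Om_0^\chi$ as follows.

If $\chi \neq 1$, then by \S\ref{basic} the map $\t_i: \Om_i^\chi \to \Om_i^{\chi^{-1}}$ has rank $3$, and $\dim \Om_i^\chi \ge 6$. We choose $\iota_\chi$ to send $\t_1 \Om_1^{\chi^{-1}}$ into $\ker \t_0$.

If $\chi=1$, then $\t_i$ is an idempotent whose kernel and image have dimension $3$. We choose $\iota_1$ to send $\im \t_1$ onto $\ker \t_0$ and $\ker \t_1$ onto $\im \t_0$. Since $W^I$ is a sum of supersingular characters, we may take $\iota_1$ to be the identity on $W^I$.

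The maps $\iota_\chi$ and the identity of $W$ define a $B$-map $W+\Om_1^I \to \Om_0$. Extend it to a $B$-map $\Om_1 \to \Om_0$. Both sides are injective over $B$, and the map is bijective on $I$-invariants. So it is an isomorphism. We use it to glue the two actions to an action of $G=K_0 *_B K_1$.
\end{proof}

\subsection{}\label{def-theta} Let $A \cong S$ be the subrepresentation of $V_0$ generated by $v$, and set $Q=\Om/A$. Then $Q$ contains $S^{\oplus \NN} \oplus S \oplus {}^\Pi S$. In particular, $\dim Q^I=\infty$. We still write $w_0, w_1$ for their images in $Q$.

Let $\cg$ be the set of $B$-endomorphisms of $\Om$ that are the identity on $A+\Om^I$. Such a map is injective and preserves the finite dimensional spaces $\Om^{K(n)}$, $n \ge 1$. So $\cg$ is a group. We give it the topology of pointwise convergence, with $\Om$ discrete. It is a closed subgroup of a countable product of discrete groups, and hence completely metrizable.

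For $\th \in \cg$, let $\Om_\th$ be the representation of $G$ on the space $\Om$ in which $K_0$ acts as before and $g \in K_1$ acts as $\th^{-1} g \th$. It contains $A$ with its original action. Set $Q_\th=\Om_\th/A$. For $y \in Q$, let $\<y\>_\th$ be the subrepresentation of $Q_\th$ generated by $y$, and $\<y\>=\<y\>_1$. The following facts are immediate.

(a) For $r \in \kk[G]$ and $y \in Q$, the vector $r y$ computed in $Q_\th$ is a locally constant function of $\th$. In particular, the condition $y' \in \<y\>_\th$ is open.

(b) For the original action, $\<y\>_\th$ is $K_0$-stable and $\th \<y\>_\th$ is $K_1$-stable. A vector fixed by $\th$ lies in one of these spaces if and only if it lies in the other.

(c) A subrepresentation of $Q$ on which $\th$ is the identity is a subrepresentation of $Q_\th$, with the same action.

(d) Let $\e: Q \to \Om$ be a $B$-map that kills the image of $\Om^I$. Viewing it as an endomorphism of $\Om$, we have $1+\e \in \cg$. Moreover, $(1+\e)^{\pm 1}$ lies in a given neighborhood of $1$ once $\e$ kills a sufficiently large finite dimensional subspace.

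We have $(\Om_\th)_{\th'}=\Om_{\th \th'}$. Properties (1) and (2) of Proposition \ref{Omega} hold for every $\Om_\th$, and so does the description of the $K_i$-representations generated by $w_0$ and $w_1$. Apart from $A \cong S$, nothing else about $\Om$ is used in the rest of this section. So \emph{the results below also hold with $\Om$ replaced by any $\Om_\th$.}

\subsection{} We first show that a copy of $S$ can be made to generate any given vector.

\begin{prop}\label{hit}
Let $Z$ and $Z'$ be subrepresentations of $Q$ with $Z \cong S$ and $Z \cap Z'=0$. Let $v$ span $Z^I$ and let $w \in Q$. Then there exists $\th \in \cg$, arbitrarily close to $1$ and equal to the identity on $Z'$, such that $w \in \<v\>_\th$.
\end{prop}

\begin{rmk}
The same holds if $Z \cong {}^\Pi S$. Indeed, \S\ref{def-theta} (b) is symmetric under exchanging $K_0$ with $K_1$ and $\th$ with $\th^{-1}$, and we may assume that $\th$ fixes $v$ and $w$.
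\end{rmk}

\begin{proof}
We identify $Z$ with $S$. By \S\ref{def-theta} (a), we may replace $w$ by $z^{-m} w$ and assume that $w$ lifts to $\Om^{N_0}$. As $\Om$ is injective over $K_0$, we have $\Om^{N_0}=\phi_0 \phi_1 \Om^{N_2}=\Phi \Om^{N_0}$. So $w=\Phi \bar x$, where $\bar x$ is the image of some $x \in \Om^{N_0}$. By Lemma \ref{rich}, $x=\eta(\s)$ for some $\s \in S^{(0)}$ and some $K_0$-map $\eta: S \to \Om$.

Let $E \subset Q$ be any finite dimensional $B$-stable subspace that contains $s_0 \bar x$, $s_1 \phi_{-1} \bar x$ and the image of $\Om^I$. The space $Z \cap (E+Z')$ is finite dimensional. By Lemma \ref{gen}, we may choose $k \ge 1$ such that $$Z \cap (E+Z') \subset S_{2k-2}, \qquad \s=\mu v_{k-1} \ \text{ for some } \mu \in \fn^{(k-1) f}.$$ Set $$\xi=\mu v_k, \qquad \xi'=\phi_0 \xi, \qquad \xi''=\phi_1 z \xi'.$$ We show that

(a) $s_0 \xi, \xi' \in S_{2k-1}$, $\xi'' \in S_{2k-2}$ and $\phi_0 \xi''=0$.

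We have $s_0 v_k \in S_{2k-1}$ and $s_0 \mu s_0 \in \kk[B]$. So $s_0 \xi \in S_{2k-1}$. Since $v_k \in S^{(k f)}$, Lemma \ref{lead} (1) gives $\xi' \in S^{(0)} \cap S_{2k} \subset S_{2k-1}$. Since $\phi_1 z v=v$, the operator $\phi_1 z$ sends $\a(y_1) \cdots \a(y_d) v$ to $\a(t y_1) \cdots \a(t y_d) v$. So $\xi'' \in S^{(0)} \cap S_{2k-2}$. It is fixed by $N_0$, and hence killed by $\phi_0$. This proves (a).

Consider the operator $\partial=\prod_{i=1}^f \b(c_i t^{k-1})$. It kills $S_{2k-2}$. The vectors $c_i t^{k-1} e_2$ form an $\FF_2$-basis of $t^{2k-2} \L_{2k-2}/t^{2k-1} \L_{2k-1}$. The exterior algebra of this space acts on $S_{2k-1}$ through $\g$, and $\partial$ is its unique nonzero element of top degree. So $\partial$ is $B$-equivariant on $S_{2k-1}$. We show that

(b) $\partial(s_0 \xi)=s_0 \s$ and $\partial \xi'=\s$.

The operator $s_0 \partial s_0=\prod_i \a(c_i t^{k-1})$ commutes with $\mu$ and sends $v_k$ to $v_{k-1}$. This gives the first equality. For $c \in \FF_q$, we have $$\partial u(c) v_k=u(c) \prod_i \bigl(\a(c c_i t^{k-1})+\b(c_i t^{k-1}) \bigr) v_k=\begin{cases} u(c) v_{k-1}, & \text{ if } c \neq 0; \\ 0, & \text{ if } c=0, \end{cases}$$ because all the operators in the product commute and $\b(\co)$ kills $v_k$. On $S_{2k}$, the operator $\partial$ commutes with $K(1)$, since $K(1)$ acts trivially on $t^{k-1} \L_0/t^k \L_0$. Therefore $$\partial \xi'=\mu \partial \phi_0 v_k=\sum_{c \neq 0} u(c) \mu v_{k-1}=(q-1) \s=\s.$$ This proves (b).

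By the choice of $k$, there is a $B$-map $S_{2k-1}+E+Z' \to \Om$ that equals $\eta \circ \partial$ on $S_{2k-1}$ and is zero on $E+Z'$. Extend it to a $B$-map $\e: Q \to \Om$ and set $\th=1+\e$. As $E$ is arbitrarily large, $\th$ is arbitrarily close to $1$. On $Q$, it is the identity on $S_{2k-2}+E+Z'$. By (b), $$\th(s_0 \xi+s_0 \bar x)=s_0 \xi, \qquad \th(\xi')=\xi'+\bar x.$$

Set $Y^0=\<v\>_\th$ and $Y^1=\th Y^0$. We use \S\ref{def-theta} (b) repeatedly. Apply $s_1, s_0, s_1, \dots$ successively to $v$. After $j$ steps the vector lies in $S_j$, so it is fixed by $\th$ if $j \le 2k-2$. After $2k-1$ steps we obtain $z^{-k} v=s_0 v_k \in Y^1$. Hence $s_0 \xi \in Y^1$, and so $s_0 \xi+s_0 \bar x \in Y^0$.

Apply $\phi_0 s_0 \in \kk[K_0]$. Since $\phi_0 \bar x=0$, we get $\xi' \in Y^0$. So $\xi'+\bar x \in Y^1$. Next apply $s_1 \phi_{-1} \in \kk[K_1]$, which equals $s_0 \phi_1 z$. We get $$s_0 \xi''+s_1 \phi_{-1} \bar x \in Y^1.$$ This vector lies in $S_{2k-2}+E$, so it also lies in $Y^0$. Applying $\phi_0 s_0$ once more, we find that $Y^0$ contains $\phi_0 \xi''+\Phi \bar x=w$.
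\end{proof}

\subsection{} For an arbitrary subrepresentation we have no explicit relations. We obtain them from Proposition \ref{power} instead.

\begin{lem}\label{Hfixed}
If $Y$ is a nonzero subrepresentation of $Q$, then $\dim Y^H=\infty$.
\end{lem}

\begin{proof}
By Proposition \ref{Omega} (2), $\Om^G=0$. By Proposition \ref{split}, $Q^G=0$. Since $N$ and any open subgroup generate $G$, we get $Y^N=0$.

The augmentation ideal of $\kk[u(\FF_q t^j)]$ is nilpotent, and its quotient by its square is $\kk \otimes_{\FF_2} \FF_q$. So it is generated by $H$-eigenvectors whose characters have the form $\diag(c, c^{-1}) \mapsto c^{2^i}$. Each of these characters generates the character group of $H$.

Let $y \in Y$ be an $H$-eigenvector. Since $Y^N=0$, we may successively choose such generators $\nu_1, \nu_2, \dots$, for varying $j$, with $\nu_n \cdots \nu_1 y \neq 0$ for all $n$. They commute, and one character occurs infinitely often among them. So a suitable subproduct sends $y$ to a nonzero vector of $Y^H$.

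The space $Y^H$ is stable under $z^{\pm 1}$. If it were finite dimensional, it would be fixed by some $N_n$, and hence by $\bigcup_m z^{-m} N_n z^m=N$. This is impossible.
\end{proof}

\begin{prop}\label{return}
Let $0 \neq y \in Q$ and let $Z'$ be a subrepresentation of $Q$ with $\<y\> \cap Z'=0$. Then there exists $\th \in \cg$, arbitrarily close to $1$ and equal to the identity on $Z'$, such that $\<y\>_\th$ contains $w_0$ or $w_1$.
\end{prop}

\begin{proof}
Set $Y_0=\kk[K_0] y$ and $Y_n=\kk[K_n] Y_{n-1}$. These finite dimensional spaces increase, and their union is $\<y\>$. For $n \ge 1$, let $R_n$ be the kernel of the natural $K_{n+1}$-map $$\kk[K_{n+1}] \otimes_{\kk[B]} (Y_n/Y_{n-1}) \to Y_{n+1}/Y_{n-1}.$$

(a) \emph{$R_n^H \neq 0$ for infinitely many $n$.}

By Lemma \ref{Hfixed}, there are arbitrarily large $n$ for which some $x \in Y_n^H$ does not lie in $Y_{n-1}$. Apply $\t_{n+1}, \t_{n+2}, \dots$ successively to $x$. The resulting vectors are $H$-fixed. By Proposition \ref{power} applied to $\Om$, they are eventually zero. So, after increasing $n$ and changing $x$, we may assume that $x \in Y_n^H \smallsetminus Y_{n-1}$ and $\t_{n+1} x \in Y_n$. Then $\t_{n+1} \otimes x-1 \otimes \t_{n+1} x$ is a nonzero element of $R_n^H$. This proves (a).

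Let $E \subset Q$ be any finite dimensional $B$-stable subspace containing the image of $\Om^I$. Choose $n$ as in (a) with $\<y\> \cap (E+Z') \subset Y_{n-1}$. By \S\ref{basic} (a), $R_n$ has a composition factor isomorphic to $\kk[K_{n+1}] w_i \subset \Om$ for some $i \in \{0, 1\}$.

By injectivity over $K_{n+1}$ and Frobenius reciprocity, we obtain a $B$-map $\e: Y_n/Y_{n-1} \to \Om$ and finitely many $g_a \in K_{n+1}$, $x_a \in Y_n$ with $$\sum_a g_a x_a \in Y_{n-1}, \qquad \sum_a g_a \e(x_a)=w_i.$$ By the choice of $n$, $\e$ extends to a $B$-map $Q \to \Om$ that kills $Y_{n-1}+E+Z'$. Set $\th=1+\e$ if $n$ is even, and $\th=(1+\e)^{-1}$ if $n$ is odd.

Write $Y^j=\<y\>_\th$ for even $j$ and $Y^j=\th \<y\>_\th$ for odd $j$. Then $Y^j$ is $K_j$-stable and $(1+\e) Y^n=Y^{n+1}$. Since $\th$ is the identity on $Y_{n-1}$, induction gives $Y_{n-1} \subset Y^0 \cap Y^1$ and $Y_n \subset Y^n$. Hence $Y^{n+1}$ contains $$\sum_a g_a (1+\e) x_a-\sum_a g_a x_a=w_i.$$ Since $\th$ fixes $w_i$, we get $w_i \in \<y\>_\th$.
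\end{proof}

\section{A non-admissible irreducible quotient}

This section contains the proof of Theorem \ref{main}. Until the last step we take $\kk=\overline{\FF}_2$, so that $Q$ is countable.

\subsection{} We say that $\th \in \cg$ is \emph{good} if
\begin{enumerate}
\item $Q_\th$ has a subrepresentation isomorphic to $S^{\oplus \NN}$;
\item $\<w_0\>_\th$ has a subrepresentation isomorphic to $S$;
\item $w_0 \in \<w_1\>_\th$.
\end{enumerate}

Good elements exist. Indeed, apply the remark after Proposition \ref{hit} to $Z=\<w_1\>$, $Z'=(V_0/A) \oplus \<w_0\>$ and $w=w_0$. Let $\cx$ be the closure in $\cg$ of the set of good elements. It is nonempty and completely metrizable.

For $0 \neq y \in Q$, set $$\cu_y=\{\th \in \cx;\ y \in \<w_0\>_\th\}, \qquad \cu'_y=\{\th \in \cx;\ w_0 \in \<y\>_\th\}.$$ Let $\cu''_y$ be the set of $\th \in \cx$ such that one of the following holds in $Q_\th$: the annihilators of $w_0$ and $y$ in $\kk[G]$ are different, or there is $r \in \kk[G]$ with $r w_0 \neq 0$ and $r y \in \kk\, r w_0$. All three sets are open in $\cx$ by \S\ref{def-theta} (a).

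\begin{prop}\label{dense}
The sets $\cu_y$, $\cu'_y$ and $\cu''_y$ are dense in $\cx$.
\end{prop}

\begin{proof}
Let $\th_0$ be good. It suffices to find, for each of the three sets, a good element of it that is arbitrarily close to $\th_0$. We replace $\Om$ by $\Om_{\th_0}$ and apply the results of section 4. All deformations below are taken so small that condition (3), and the finitely many relations $y_1 \in \<y_2\>$ or $y_1=r y_2$ that are in use, continue to hold. Subrepresentations are preserved by means of \S\ref{def-theta} (c).

Let $Z \subset \<w_0\>$ be a copy of $S$, and let $v$ span $Z^I$. Let $\Sigma=\bigoplus_{j \ge 1} Z_j \subset Q$ with $Z_j \cong S$. After discarding finitely many summands, $\Sigma$ meets any given subrepresentation of finite length trivially. In particular, we assume that $\Sigma \cap Z=0$.

(1) We treat $\cu_y$. By Corollary \ref{irr}, $Z_1 \oplus Z_2 \cong S \oplus S$ is generated by one vector $w$, namely any pair of linearly independent vectors of $S$. Apply Proposition \ref{hit} to $(Z, \Sigma, w)$. After this deformation, $\Sigma$ is preserved and $\<w_0\> \supseteq Z_1 \oplus Z_2$. Next apply Proposition \ref{hit} to $(Z_1, \bigoplus_{j \ge 2} Z_j, y)$. Then $\bigoplus_{j \ge 2} Z_j$ is preserved, and $\<w_0\>$ contains $y$ and $Z_2$. The result is good and lies in $\cu_y$.

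(2) We treat $\cu'_y$. There are three cases.

If $Z \subset \<y\>$, we make the two deformations of part (1), with $w_0$ as the target of the second one. The result is good, and $w_0 \in \<v\> \subset \<y\>$.

If $\<y\>$ contains a copy $Z^* \neq Z$ of $S$, we arrange that $\Sigma \cap (Z \oplus Z^*)=0$ and apply Proposition \ref{hit} to $(Z^*, Z \oplus \Sigma, w_0)$. Then $w_0 \in \<y\>$. Since $Z \oplus \Sigma$ is preserved, the result is good.

If $\<y\>$ contains no copy of $S$, then $\<y\> \cap (Z \oplus \Sigma)=0$. We apply Proposition \ref{return} with $Z'=Z \oplus \Sigma$. The result is good, and $\<y\>$ contains $w_0$ or $w_1$. By condition (3), it contains $w_0$.

(3) We treat $\cu''_y$. We may assume that $\th_0 \notin \cu''_y$. Write $v=r w_0$ and set $v^*=r y$. Then $v$ and $v^*$ have the same annihilator and are linearly independent. So $Z^*=\<v^*\>$ is a copy of $S$ whose $I$-invariants are spanned by $v^*$, and $Z^* \neq Z$.

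We arrange that $\Sigma \cap (Z \oplus Z^*)=0$ and apply Proposition \ref{hit} to $(Z, Z^* \oplus \Sigma, w)$, where $0 \neq w \in Z_1$. The result is good. Now $\<v^*\>=Z^*$ is irreducible, while $\<v\>$ properly contains $Z_1$. So $v^*$ and $v$ have different annihilators. The same is then true of $y$ and $w_0$.
\end{proof}

\subsection{} By Proposition \ref{dense} and Baire's theorem, there is $\th \in \cx$ that lies in $\cu_y \cap \cu'_y \cap \cu''_y$ for all $y \neq 0$. Every nonzero subrepresentation of $Q_\th$ contains $w_0$, and $w_0$ generates $Q_\th$. So $Q_\th$ is irreducible.

Let $\varphi$ be a nonzero endomorphism of $Q_\th$ and $y=\varphi(w_0)$. Since $\varphi$ is injective, $w_0$ and $y$ have the same annihilator. As $\th \in \cu''_y$, some $r w_0$ is an eigenvector of $\varphi$. So $\varphi$ is a scalar. By Jacobson's density theorem, $Q_\th$ stays irreducible under every extension of the coefficient field.

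Consider the exact sequence $$0 \to S \to \Om_\th \to Q_\th \to 0.$$ The action of $I$ does not depend on $\th$. Hence $\Om_\th^I=\Om^I$ is finite dimensional and $Q_\th^I=Q^I$ is infinite dimensional. Extending scalars from $\overline{\FF}_2$ to an arbitrary algebraically closed field of characteristic $2$, we obtain Theorem \ref{main}.

\end{document}
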